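\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,latexsym,theorem,enumerate,times}
\usepackage[all]{xy}
\usepackage{geometry}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}[section]}
{\theorembodyfont{\rmfamily}\newtheorem{Def}[example]{Definition}}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[example]{Remark}}
\newtheorem{prop}[example]{Proposition}
\newtheorem{thm}[example]{Theorem}
\newtheorem{cor}[example]{Corollary}
\newtheorem{lem}[example]{Lemma}
\newenvironment{proof}[1][]{\noindent{\bf Proof #1} }{\hfill$\Box$\par\medskip}
\def\K{\mathsf{K}}
\def\PP{\mathsf{P}}
\def\LL{\mathcal{L}}
\def\Cov{\mathsf{Cov}}
\def\Psh{\mathsf{Psh}}
\def\im{\operatorname{im}}
\def\Sp{\operatorname{Sp}}
\def\In{\operatorname{In}}
\def\colim{\operatorname{colim}}
\def\op{\mathrm{op}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
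\title{Covering morphisms of strict and weak higher categories:\\
closure under tensor product and a K\"unneth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the theorem of Brown and Street on tensor products of covering
morphisms from strict $\omega$-groupoids to all strict $n$-categories and all
$(\infty,n)$-categories, $0\leq n\leq\omega$. Here the coverings are the
discrete Conduch\'e functors, and the tensor product is that of Gray. We show
further that both classes of the associated factorisation system are closed
under tensor product. For $(\infty,\omega)$-categories we then determine all
the coverings of a tensor product: their category is the tensor product of the
categories of coverings of the factors. This last statement is shown to be
false for strict $\omega$-categories.
\end{abstract}

\section*{Introduction}
Brown and Street showed in \cite[Theorem 6.1]{BS} that the class of covering
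morphisms of crossed complexes is stable under the tensor product of
\cite{BH87}. Their argument describes a covering by a subgroup of a
fundamental group, and so depends on the existence of inverses.

The statement, however, makes sense without inverses. Crossed complexes are
equivalent to strict $\omega$-groupoids, \cite{BH81}. Their tensor product is
the restriction of the Gray tensor product of strict $\omega$-categories,
\cite{ABS,St,AL}, whose weak form we take from Campion \cite{C2}. Their
covering morphisms are exactly those which lift identities and factorisations
uniquely. Morphisms with this property, the \emph{discrete Conduch\'e
functors}, were studied for strict $\omega$-categories by Guetta \cite{Gu} and
for weak ones by Loubaton \cite{L1}; for dimension one see also \cite{HK}. We
call them covering morphisms throughout.

We prove three theorems. The first two hold for strict $n$-categories and for
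$(\infty,n)$-categories, for every $0\leq n\leq\omega$. Theorem
\ref{thm:tensor} says that for morphisms $p\colon A\to B$ and
$p'\colon A'\to B'$ with nonempty domains, $p\otimes p'$ is a covering if and
only if $p$ and $p'$ are, and that then
$$A\otimes A'\cong(A\times A')\times_{B\times B'}(B\otimes B').$$
For strict $\omega$-groupoids this gives the theorem of \cite{BS}.

The possibility that coverings belong to a factorisation system is raised in
the Introduction of \cite{BS}. With the present definition the existence of
such a system is formal. Theorem \ref{thm:left} shows that it is monoidal: for
\emph{arbitrary} morphisms $f,f'$, the factorisation of $f\otimes f'$ is the
tensor product of the factorisations of $f$ and $f'$.

One would like finally to know all the coverings of $B\otimes B'$. For
$\omega$-groupoids they are given by the formula
$\pi_1(B\otimes B')\cong\pi_1B\times\pi_1B'$. Theorem \ref{thm:kunneth}
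replaces this, for all $(\infty,\omega)$-categories, by an equivalence
$$\Cov(B)\boxtimes\Cov(B')\simeq\Cov(B\otimes B'),$$
where $\boxtimes$ is the tensor product of presentable categories. Example
\ref{ex:strict} disproves the strict analogue. Example \ref{ex:exp} shows that
the larger class of exponentiable morphisms is not closed under tensor product.

The plan of the proof of Theorem \ref{thm:tensor}, which combines a dense
subcategory with preservation of colimits by pullback, is that of \cite{BS}.
The preservation of colimits is due to Howie \cite{Ho} for crossed complexes
and to Loubaton \cite[Theorem 2.2.2.10]{L1} for $(\infty,\omega)$-categories;
we include a proof since we need a slightly more precise form. A related
pullback square, for $\omega$-categories with loop-free bases, appears in
\cite[Lemma 1.2.5.5]{L2}. Our calculations use the chain complexes of Steiner
\cite{St}. In the weak case they rest on Campion's pasting theorem and his
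construction of the tensor product, \cite{C1,C2}, as quoted in Theorem
\ref{thm:input}.

\section{Strict and weak higher categories}
We treat two cases together. In the \emph{strict case} presheaves take values
in sets. In the \emph{weak case} they take values in spaces, and the words
category, limit, isomorphism and orthogonal have their $\infty$-categorical
meanings, \cite{HTT}.

The $k$-dimensional source and target of a cell $x$ are $d_k^-x$ and $d_k^+x$,
and $x*_ky$ is defined when $d_k^+x=d_k^-y$. The suspension $\Sigma X$ has two
objects $o^-,o^+$, with hom $X$ from $o^-$ to $o^+$. The globes are
$D^n=\Sigma^nD^0$, where $D^0$ is terminal. We write $P_n$ for the poset of the
$2n+1$ faces of $D^n$, including $D^n$ itself. We put $I=D^1$ and
$[k]=I\vee\dots\vee I$, with $k$ terms, where $\vee$ joins a last object to a
first object. Identities and composites are represented by
\begin{equation}\label{eq:gen}
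\kappa_n\colon D^{n+1}\to D^n,\qquad
\nabla^n_k\colon D^n\to D^n\sqcup_{D^k}D^n\quad(0\leq k<n).
\end{equation}

Joyal's category $\Theta$ consists of the strict $\omega$-categories $\theta$
which are free on globular sums, that is, on the globular sets associated with
planar trees. We recall some facts from \cite{Be}. A morphism of $\Theta$ is
\emph{inert} if it comes from a map of these globular sets, and it is then
injective. It is \emph{active} if it factors through no proper inert
subobject. The morphisms \eqref{eq:gen} are active. The active and inert
morphisms form an orthogonal factorisation system, and we write
$\theta'\to\im f\to\theta$ for the factorisation of $f\colon\theta'\to\theta$.
It is computed by \emph{substitution}: the globular set generating $\im f$ is
obtained from the expression of $\theta'$ as an iterated pushout of globes by
replacing each globe $c$ with the globular set generating $\im(f|c)$.

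Let $\PP=\Psh(\Theta)$. The \emph{spine} $\Sp\theta$ is the colimit in $\PP$
of the globes of $\theta$. It is the subpresheaf of $\theta$ consisting of
those $f$ for which $\im f$ is a globe. Let $J^k$ be the colimit in $\PP$ of
$$D^k\xleftarrow{\kappa_k}D^{k+1}\xrightarrow{02}\Sigma^k[3]
\xleftarrow{13}D^{k+1}\xrightarrow{\kappa_k}D^k.$$
For $0\leq n\leq\omega$ let $W_n$ consist of the spine inclusions, the
$\kappa_k$ with $k\geq n$, and, in the weak case only, the completeness maps
$J^k\to D^k$. Let $\K_n\subseteq\PP$ be the category of $W_n$-local objects,
with reflection $L_n$, and put $\K=\K_\omega$. Then $\K_n$ is the category of
strict $n$-categories, or of $(\infty,n)$-categories, \cite{Be,Re,L1}.

The category $\K$ is cartesian closed and is generated under colimits by the
globes. Suspension, regarded as a functor to objects with two base points, is
left adjoint to the hom functor. Reversing the cells of all dimensions, or of
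odd dimensions, gives automorphisms $X\mapsto X^\circ$ and $X\mapsto X^\op$ of
$\Theta$ and of $\K$. A strict $\omega$-category whose only invertible cells
are identities belongs to $\K$ in both cases.

\section{Chain complexes and the tensor product}
By a \emph{complex} we mean an augmented chain complex $(M,d,e)$ of abelian
groups with a finite basis which is unital and strongly loop-free in the sense
of \cite{St}. We extend the augmentation $e$ by zero in positive degrees.
Morphisms are augmented chain maps which preserve nonnegative chains. The
cells of the strict $\omega$-category $\nu M$ are the families $(x_r^-,x_r^+)$
of nonnegative $r$-chains, almost all zero, with
$$dx_{r+1}^\pm=x_r^+-x_r^-,\qquad e(x_0^\pm)=1.$$
Each basis element $b$ gives a cell $\at b$, its \emph{atom}. Its top entry is
$b$, and below this $\at b_r^-$ and $\at b_r^+$ are the negative and positive
parts of $d\at b_{r+1}^\pm$.

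Complexes are closed under based subcomplexes, suspension and tensor product,
and they give all the objects of $\Theta$. The complex $[k]$ has basis
$v_0,\dots,v_k,a_1,\dots,a_k$ with $da_j=v_j-v_{j-1}$; for $I$ we also write
$v^-,v^+,a$. The complex $\Sigma M$ has basis $o^\pm$ and the $\sigma b$, with
$d\sigma b=\sigma db+e(b)(o^+-o^-)$. In a tensor product,
$d(b\otimes c)=db\otimes c+(-1)^{|b|}b\otimes dc$ and
\begin{equation}\label{eq:atom}
\at{b\otimes c}_r^\alpha=\sum_i\at b_i^\alpha\otimes\at c_{r-i}^{(-)^i\alpha}.
\end{equation}
Interchanging the factors gives $(M\otimes N)^\op\cong N^\op\otimes M^\op$.

The following is proved in \cite{St} and \cite[Appendix A]{AM} in the strict
case. For the weak case see \cite[Theorems B and C]{C1} and
\cite[Theorems A and B]{C2}, where the tensor product is constructed by
extension from these complexes.

\begin{thm}\label{thm:input}
\begin{enumerate}[\rm(i)]
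\item The functor $\nu$ from complexes to $\K$ is full and faithful, and every
cell of $\nu M$ is a composite of atoms.
\item If $M'$ is a subcomplex spanned by all the basis elements of $M$ except
one, $b$, of degree $r$, then $\at b$ exhibits $\nu M$ as the pushout
$\nu M'\sqcup_{\partial D^r}D^r$ in $\K$.
\item There is a biclosed monoidal structure $\otimes$ on $\K$, with unit
$D^0$, for which $\nu$ is strong monoidal.
\end{enumerate}
\end{thm}

We omit $\nu$ from now on. The tensor product of $\K_n$ is $L_n(X\otimes Y)$,
and this too is biclosed, \cite{AL,C2}. Since the unit is terminal there are
natural projections $X\leftarrow X\otimes Y\to Y$.

\begin{lem}\label{lem:pushout}
Let $\phi\colon M\to N$ be a morphism of complexes taking a based subcomplex
$M'$ into a based subcomplex $N'$. If $\phi$ takes the atoms outside $M'$
bijectively to the atoms outside $N'$, preserving their degrees, then
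$N\cong N'\sqcup_{M'}M$ in $\K$.
\end{lem}
\begin{proof}
Attach the missing atoms in order of degree, using Theorem
\ref{thm:input}(ii).
\end{proof}

In particular, a union of two based subcomplexes is their pushout over their
intersection. We also obtain the following well known descriptions of
suspensions; compare \cite[Appendix B]{AM}.

\begin{cor}\label{cor:collapse}
Let $Y\in\Theta$. Collapsing each $Y\otimes v_j$ in $Y\otimes[k]$ to a point
gives $\Sigma Y\vee\dots\vee\Sigma Y$, with $k$ terms. Collapsing each
$v^\pm\otimes Y$ in $I\otimes Y$ to a point gives $\Sigma(Y^\circ)$. Both
pushouts are natural in $Y$.
\end{cor}
\begin{proof}
Send $y\otimes a_j$ to the $j$th copy of $\sigma y$, and $y\otimes v_j$ to
$e(y)$ times the $j$th vertex. In the second case send $a\otimes y$ to
$\sigma y$, and $v^\pm\otimes y$ to $e(y)o^\pm$. By \eqref{eq:atom} these
chain maps satisfy the hypothesis of the Lemma.
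\end{proof}

\section{Covering morphisms}
\begin{Def}[\cite{Gu,L1}]
A morphism of $\K$ is a \emph{covering morphism}, or discrete Conduch\'e
functor, if it is right orthogonal to the morphisms \eqref{eq:gen}. We write
$\Cov(B)\subseteq\K/B$ for the full subcategory of coverings of $B$, and $\LL$
for the class of morphisms left orthogonal to all coverings.\hfill$\Box$
\end{Def}

Given $p\colon A\to B$ and $x\colon X\to B$, we write $A(x)$, or $A(X)$, for
the set or space of lifts of $x$ to $A$. Thus $p$ is a covering when the maps
\begin{equation}\label{eq:fibres}
A(x)\to A(1_x),\qquad A(x)\times_{A(d_k^+x)}A(y)\to A(x*_ky)
\end{equation}
are invertible for all cells $x$ and all composable pairs $x,y$ of $B$.

Since $\K$ is presentable, $\LL$ and the coverings form a factorisation
system, \cite[5.5.5.7]{HTT}. Hence coverings are closed under composition,
pullback and retracts. The class $\LL$ is closed under composition, pushout and
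colimits in the arrow category. It also has the \emph{cancellation property}:
if $f,gf\in\LL$ then $g\in\LL$. A covering of an object of $\K_n$ has its
domain in $\K_n$, so the factorisation system restricts to $\K_n$.

\begin{lem}\label{lem:active}
The class $\LL$ contains the active morphisms of $\Theta$, and is preserved by
$\Sigma$ and by the two dualities.
\end{lem}
\begin{proof}
We first show that $D^n\to\im x$ is in $\LL$ for every $n$-cell $x$ of an
object of $\Theta$. We use induction on $n$, and then on the length of an
expression for $x$ as a composite. If $x$ is a generator or an iterated
identity on one, the morphism is a composite of $\kappa$'s. If $x=y*_kz$ and
$w=d_k^+y$, then by substitution it is $\nabla^n_k$ followed by
$$D^n\sqcup_{D^k}D^n\to\im y\sqcup_{\im w}\im z,$$
which is a colimit of members of $\LL$. By substitution again, every active
morphism is a colimit of morphisms $D^n\to\im x$.

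The family \eqref{eq:gen} is closed under $\Sigma$, so a covering induces
coverings on homs. By adjunction $\Sigma\LL\subseteq\LL$. Finally, each member
of \eqref{eq:gen} is isomorphic to its duals.
\end{proof}

\begin{lem}[{\cite[Lemma 8.2]{Ha}}]\label{lem:span}
An invertible span of sets or spaces has invertible legs.
\end{lem}
\begin{proof}
Let $X\leftarrow U\to Y$ have inverse $Y\leftarrow V\to X$. Since
$V\times_XU\to Y$ is invertible, $V\to Y$ has a section. So $U\to X$ is a
retract of the invertible map $U\times_YV\to X$. The other leg is treated in
the same way.
\end{proof}

\begin{prop}\label{prop:gpd}
A morphism $p\colon A\to B$ of strict $\omega$-groupoids is a covering if and
only if the associated morphism of crossed complexes is a covering in the sense
of \cite{BS}.
\end{prop}
\begin{proof}
Let $C$ be the crossed complex of $A$. By \cite{BH81}, the $n$-cells of $A$
with final vertex $v$ correspond naturally to tuples consisting of an arrow of
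$C_1$ ending at $v$ and an element of each of $C_2(v),\dots,C_n(v)$. So the
condition of \cite{BS} says that $A(x)\to A(d_0^+x)$ is bijective for every
cell $x$ of $B$.

If this holds then all the maps $A(x)\to A(d_k^\pm x)$ are bijective; for
$d_0^-$ use inverses for $*_0$. Hence the maps \eqref{eq:fibres} are bijective.
Conversely, suppose that they are bijective. For a $(k+1)$-cell $x$, the span
$A(d_k^-x)\leftarrow A(x)\to A(d_k^+x)$ then has an inverse, given by the
inverse of $x$. Apply Lemma \ref{lem:span} and induction on $k$.
\end{proof}

\section{Pullback along covering morphisms}
Let $\In\theta$ be the poset of inert subobjects of $\theta$. Thus
$\In D^n=P_n$.

\begin{lem}\label{lem:local}
The objects of $\PP/\theta$ which are right orthogonal to the active morphisms
form a category equivalent, by restriction, to $\Psh(\In\theta)$. Each of them
is a colimit in $\PP/\theta$ of inert subobjects of $\theta$.
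\end{lem}
\begin{proof}
These objects are the presheaves on $\Theta/\theta$ which invert active
morphisms. The functor $\im\colon\Theta/\theta\to\In\theta$ is left adjoint to
the full inclusion, has active unit, and inverts active morphisms. So
precomposition with $\im$ identifies $\Psh(\In\theta)$ with the presheaves in
question. It preserves colimits, and by the adjunction it takes the presheaf
represented by $\theta'$ to $\theta'\to\theta$.
\end{proof}

\begin{prop}\label{prop:pullback}
Let $p\colon A\to B$ be a covering in $\K_n$. For every $X\in\PP/B$ the natural
morphism $L_n(p^*X)\to p^*(L_nX)$ is invertible. Consequently
$p^*\colon\K_n/B\to\K_n/A$ preserves colimits.
\end{prop}
\begin{proof}
Since $B$ is local, $\K_n/B$ is the localisation of $\PP/B$ at the morphisms
$U\to\theta$ of $W_n$, taken over all maps $\theta\to B$. The functor $L_np^*$
on $\PP/B$ preserves colimits, and $p^*L_nX$ is local. So it is enough to show
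that $L_n$ inverts each $p^*U\to p^*\theta$.

By Lemmas \ref{lem:active} and \ref{lem:local}, this is a colimit of morphisms
$U\times_\theta\theta'\to\theta'$ with $\theta'\in\In\theta$. If $U=\Sp\theta$
then $U\times_\theta\theta'=\Sp\theta'$. Otherwise $\theta=D^k$, and $U$ is
$D^{k+1}$ or $J^k$. Every $\Sigma^k[j]\to D^k$ is invertible over a proper face
of $D^k$, and hence so is $U\to D^k$. In all cases, therefore,
$U\times_\theta\theta'\to\theta'$ is invertible or lies in $W_n$.
\end{proof}

\section{Tensor products of coverings}
We can now prove the first of the three theorems.

\begin{thm}\label{thm:tensor}
Let $0\leq n\leq\omega$, and let $p\colon A\to B$, $p'\colon A'\to B'$ be
morphisms of strict $n$-categories or of $(\infty,n)$-categories. If $p,p'$ are
coverings, then the square
$$\xymatrix{A\otimes A'\ar[r]\ar[d]_{p\otimes p'}&A\times A'\ar[d]^{p\times p'}\\
B\otimes B'\ar[r]&B\times B'}$$
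formed in $\K_n$ is a pullback, and $p\otimes p'$ is a covering. Conversely, if
$p\otimes p'$ is a covering and $A,A'$ are nonempty, then $p,p'$ are coverings.
\end{thm}
\begin{proof}
First let $n=\omega$. We claim that for a covering $p$ and any $Y$ the morphism
\begin{equation}\label{eq:compare}
A\otimes Y\to A\times_B(B\otimes Y)
\end{equation}
is invertible. It is the case $X=B$ of a morphism
$(p^*X)\otimes Y\to p^*(X\otimes Y)$, natural in $X\in\K/B$ and in $Y$. By
Proposition \ref{prop:pullback} both sides preserve colimits in each variable.
So we may take $X$ and $Y$ to be globes. Replacing $p$ by its pullback to $X$,
we may suppose that $B$ and $Y$ are globes.

By Lemma \ref{lem:local}, $A$ is now a colimit in $\PP/B$ of faces $A_i$ of
$B$. Then $A\times_B(B\otimes Y)$ is the colimit in $\PP$ of the
$A_i\times_B(B\otimes Y)$. Both colimits lie in $\K$, and so are also colimits
there. We may therefore suppose that $A$ is a face of $B$.

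In this case \eqref{eq:compare} is an inclusion of strict $\omega$-categories.
Take a cell of $B\otimes Y$ whose projection lies in $A$, and write it as a
composite of atoms $\at{b\otimes y}$. By \eqref{eq:atom} such an atom projects
to $\at b$. If a composite in a globe lies in a face, then so does each factor.
Thus every $b$ which occurs belongs to $A$, and the cell lies in $A\otimes Y$.
This proves the claim.

The same argument applies to the other variable. Hence
$$A\otimes A'\cong A\times_B(B\otimes A')\cong
A\times_B(B\otimes B')\times_{B'}A',$$
as required. For finite $n$, apply $L_n$ and use Proposition
\ref{prop:pullback} for the covering $p\times p'$. In each case $p\otimes p'$
is a pullback of a covering, and so is a covering.

For the converse, an object of $A'$ and its image in $B'$, together with the
projections, exhibit $p$ as a retract of $p\otimes p'$. Likewise $p'$ is a
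retract of $p\otimes p'$.
\end{proof}

\begin{rem}
The tensor product of two strict $\omega$-groupoids is an $\omega$-groupoid,
\cite{AL}. It agrees with that of \cite{BH87}, since in cubical terms both
classify bimorphisms, \cite{ABS,St}. So by Proposition \ref{prop:gpd} the
Theorem contains \cite[Theorem 6.1]{BS}. The pullback square takes the place of
the description by subgroups in \cite[Theorem 6.3]{BS}.\hfill$\Box$
\end{rem}

A morphism is \emph{exponentiable} if pullback along it preserves colimits. For
crossed complexes these are the fibrations, \cite{Ho}. It is natural to ask
whether this larger class is also closed under tensor product in $\K$.

\begin{example}\label{ex:exp}
The answer is no, in both the strict and the weak case. Let $C=D^2\vee D^2$,
with cells $\alpha\colon f\Rightarrow f'\colon x\to y$ and
$\beta\colon g\Rightarrow g'\colon y\to z$. The morphisms $I\to D^0$ and $1_C$
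are exponentiable. Their tensor product is the projection
$\pi\colon I\otimes C\to C$.

The cells $s=\alpha*_0g$ and $t=f'*_0\beta$ generate a copy of
$D^2\sqcup_{D^1}D^2$ in $C$. Let $E$ be its inverse image. Call a $2$-cell of
$E$ \emph{bad} if it lies over $s*_1t$ but is not of the form $s'*_1t'$ with
$s',t'$ over $s,t$. By associativity and interchange, the cells $w$ for which
neither $d_2^-w$ nor $d_2^+w$ is bad form a sub-$\omega$-category of $E$. It
contains the inverse images of the two globes. If $\pi^*$ preserved the
pushout, it would therefore be all of $E$.

Now consider the $2$-cell of $E$ with source
$v^-\otimes(f+g)+a\otimes z$, target $a\otimes x+v^+\otimes(f'+g')$, and top
chain
$$v^-\otimes\beta+a\otimes g'+a\otimes f+v^+\otimes\alpha.$$
Suppose that it is $s'*_1t'$ as above. The top chain of $s'$ is a partial sum
containing the last term and not the first. The target of $s'$ is a nonnegative
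chain. Its coefficients at $v^+\otimes f$, $a\otimes y$ and $v^-\otimes g'$
show in turn that the partial sum contains the third, second and first terms.
This is a contradiction. So the cell is bad, and $\pi$ is not
exponentiable.\hfill$\Box$
\end{example}

\section{Tensor products of factorisations}
This section is devoted to the companion result for the class $\LL$.

\begin{thm}\label{thm:left}
In $\K_n$, strict or weak, with $0\leq n\leq\omega$, the class $\LL$ is closed
under tensor product. Hence if $f=p\ell$ and $f'=p'\ell'$, where
$\ell,\ell'\in\LL$ and $p,p'$ are coverings, then the corresponding
factorisation of $f\otimes f'$ is $(p\otimes p')(\ell\otimes\ell')$.
\end{thm}

All the calculation is contained in the next Lemma. Let $u_k\colon I\to[k]$ be
the active morphism. The pushout used for $\phi_1$ in the proof is a case of
the formula in \cite{L1} for the cylinder on a suspension.

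\begin{lem}\label{lem:cylinder}
For every $m$ the top atom $c_m\colon D^{m+1}\to D^m\otimes I$ and the
morphisms $D^m\otimes u_0$ and $D^m\otimes u_2$ of $\K$ belong to $\LL$.
\end{lem}
\begin{proof}
This is clear for $m=0$. Assume it for $m$, and put $Y=D^m$, $Z=Y\otimes I$.
For a chain $y$ of $Y$ define chains of $\Sigma Y\otimes[k]$ by
$$w_j(y)=\sigma y\otimes v_j+e(y)\Big(o^-\otimes\sum_{i\leq j}a_i
+o^+\otimes\sum_{i>j}a_i\Big).$$
Then
\begin{align*}
dw_j(y)&=w_j(dy)+e(y)(o^+\otimes v_k-o^-\otimes v_0),\\
d(\sigma y\otimes a_j)&=\sigma dy\otimes a_j+(-1)^{|y|}(w_{j-1}(y)-w_j(y)).
\end{align*}
So there is a morphism $\phi_k\colon\Sigma(Y\otimes[k])\to\Sigma Y\otimes[k]$
which sends $o^-,o^+$ to $o^-\otimes v_0$, $o^+\otimes v_k$ and has
$$\sigma(y\otimes v_j)\mapsto w_{k-j}(y),\qquad
\sigma(y\otimes a_j)\mapsto\sigma y\otimes a_{k+1-j}.$$
Evaluating on basis elements gives
\begin{equation}\label{eq:phi}
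(\Sigma Y\otimes u_k)\circ\phi_1=\phi_k\circ\Sigma(Y\otimes u_k).
\end{equation}
The morphism $\phi_0$ is invertible. We show that $\phi_1,\phi_2\in\LL$.

Let $y$ be a basis element, and put $y_r^\alpha=\at y_r^\alpha$. By
\eqref{eq:atom}, the entries of $\phi_1\at{\sigma(y\otimes a)}$ in degrees $0$,
$1$ and $r+1\geq2$ are
$$o^\alpha\otimes v^\alpha,\qquad
o^\alpha\otimes a+\sigma y_0^\alpha\otimes v^{-\alpha},\qquad
\sigma y_{r-1}^\alpha\otimes a+\sigma y_r^\alpha\otimes v^{(-)^{r+1}\alpha}.$$
These are the entries of $\at{\sigma y\otimes a}$. By Lemma \ref{lem:pushout},
$\phi_1$ is a pushout of its restriction
$$\Sigma Y\sqcup_{\partial I}\Sigma Y\to
(I\vee\Sigma Y)\sqcup_{\partial I}(\Sigma Y\vee I).$$
This restriction is a colimit of two active morphisms and an identity. So
$\phi_1\in\LL$, and hence $c_{m+1}=\phi_1\circ\Sigma c_m\in\LL$.

Next consider the whiskering morphism $\Sigma Z\to I\vee\Sigma Z$, given by
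$\sigma z\mapsto e(z)a+\sigma z$. Its composite with $\Sigma c_m$ is the active
morphism $D^{m+2}\to I\vee D^{m+2}$ followed by $I\vee\Sigma c_m$. By
cancellation it is in $\LL$. The same holds for $\Sigma Z\to\Sigma Z\vee I$.

The complex $\Sigma Y\otimes[2]$ is the union of two subcomplexes: the cylinder
over $a_2$ together with the edge $o^-\otimes a_1$, and the cylinder over $a_1$
together with the edge $o^+\otimes a_2$. Their intersection consists of
$\Sigma Y\otimes v_1$ and these two edges. The formula for $\phi_2$ shows that
it is the morphism between the pushouts of the rows of
$$\xymatrix{\Sigma Z\ar[d]&\Sigma Y\ar[l]\ar[r]\ar[d]&\Sigma Z\ar[d]\\
I\vee(\Sigma Y\otimes I)&I\vee\Sigma Y\vee I\ar[l]\ar[r]&
(\Sigma Y\otimes I)\vee I.}$$
The middle vertical is active. Each outer vertical is a whiskering followed by
a pushout of $\phi_1$. Thus $\phi_2\in\LL$.

For $k=0,2$ the right side of \eqref{eq:phi} is now in $\LL$, by the inductive
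hypothesis and Lemma \ref{lem:active}. Cancelling $\phi_1$ gives
$D^{m+1}\otimes u_k\in\LL$.
\end{proof}

\begin{proof}[of Theorem \ref{thm:left}]
First let $n=\omega$. Let $\LL'$ be the class of $f$ such that
$X\otimes f\in\LL$ for all $X$; it is enough to test this on globes. The class
$\LL'$ is closed under composition, pushout, colimits and cancellation, and
under $f\mapsto Y\otimes f$ for any $Y$. By Lemma \ref{lem:cylinder} it
contains $u_0$ and $u_2$.

If a morphism $f$ of $\Theta$ lies in $\LL'$, then so does $\Sigma(f^\circ)$.
Indeed, by Corollary \ref{cor:collapse} this is the pushout, in the arrow
category, of $I\otimes f\leftarrow\partial I\otimes f\to1_{\partial I}$.
Starting from $\kappa_0=u_0$, we find that all the $\kappa_m$ lie in $\LL'$.
Hence so does $D^m\to D^0$. It follows that the collapsing maps which are the
horizontal arrows of the commutative square
$$\xymatrix{D^m\otimes I\ar[r]\ar[d]_{D^m\otimes u_2}&
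D^{m+1}\ar[d]^{\nabla_0^{m+1}}\\
D^m\otimes[2]\ar[r]&D^{m+1}\vee D^{m+1}}$$
lie in $\LL'$. So does the left vertical, and by cancellation so does
$\nabla_0^{m+1}$. Suspending repeatedly, we conclude that $\LL'$ contains all
the morphisms \eqref{eq:gen}.

For such a morphism $f$ we have an isomorphism
$(f\otimes D^m)^\op\cong D^m\otimes f$ of morphisms of complexes. So also
$f\otimes X\in\LL$ for every $X$. Therefore the right adjoints of $X\otimes-$
and $-\otimes X$ preserve coverings, and so these two functors preserve $\LL$.
By composition $\LL$ is closed under tensor product.

For finite $n$ and $X\in\K$, the unit $X\to L_nX$ belongs to the left class
generated by the $\kappa_k$, $k\geq n$, and so to $\LL$. By cancellation $L_n$
preserves $\LL$, which gives the result in $\K_n$. The assertion on
factorisations now follows from Theorem \ref{thm:tensor}.
\end{proof}

\begin{cor}
For every $X\in\K_n$, both the lax and the oplax internal hom functors out of
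$X$ preserve covering morphisms.
\end{cor}
\begin{proof}
Their left adjoints preserve $\LL$.
\end{proof}

\begin{cor}\label{cor:top}
The top atom $D^{l+m}\to D^l\otimes D^m$ belongs to $\LL$.
\end{cor}
\begin{proof}
Use induction on $m$. The composite
$$D^{l+m+1}\xrightarrow{c_{l+m}}D^{l+m}\otimes I\to D^l\otimes D^m\otimes I
\to D^l\otimes D^{m+1},$$
whose last arrow is induced by the collapsing map, lies in $\LL$. Its top chain
is nonzero, so it is the top atom, that being the only nonidentity cell of this
dimension.
\end{proof}

\section{The coverings of a tensor product}
The category $\Cov(B)$ is an accessible localisation of $\K/B$, the reflection
being given by factorisation. So it is presentable. For $f\colon B\to C$ the
pullback functor $f^*\colon\Cov(C)\to\Cov(B)$ has a left adjoint $f_!$, which
composes with $f$ and then factorises. Recall that the tensor product
$\boxtimes$ of presentable categories classifies functors preserving colimits
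in each variable, and itself preserves colimits in each variable,
\cite[\S4.8.1]{HA}. We shall prove:

\begin{thm}\label{thm:kunneth}
For all $(\infty,\omega)$-categories $B,B'$, the functor
$(p,p')\mapsto p\otimes p'$ induces an equivalence
$$\mu\colon\Cov(B)\boxtimes\Cov(B')\to\Cov(B\otimes B').$$
\end{thm}

Until the end of the proof we work in the weak case. The first step is a
descent property. It is to be expected from \eqref{eq:fibres}, which presents a
covering as a functor to iterated spans; for these see \cite{Ha,GHS}. We give a
direct argument.

\begin{prop}\label{prop:descent}
The functor $\Cov$, acting by pullback, takes colimits in $\K$ to limits of
categories. Restriction to faces gives $\Cov(D^m)\simeq\Psh(P_m)$, and
similarly $\Cov(\partial D^m)$ is the category of presheaves on the poset of
proper faces.
\end{prop}
\begin{proof}
For $X\in\PP$ let $\Cov'(X)\subseteq\PP/X$ consist of the maps right orthogonal
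to active morphisms and spine inclusions. These have representable codomains,
so membership can be tested after pullback to representables. Now
$X\mapsto\PP/X$ takes colimits to limits, \cite[6.1.3.9]{HTT}, and a map from a
representable to a colimit factors through one of its terms. Hence $\Cov'$
takes colimits to limits. We show that it inverts $W_\omega$.

Let $\theta$ be free on the globular sum $T$, and let $\mathbb G$ be the
category indexing globular sets. By Lemma \ref{lem:local}, an object of
$\Cov'(\theta)$ is a presheaf on $\In\theta$ satisfying a spine condition for
each $f\colon\theta'\to\theta$. The conditions for inert $f$ say that the
presheaf is right Kan extended from the globes of $\theta$. They imply the
remaining conditions, by the substitution formula for $\im f$. Thus restriction
is an equivalence $\Cov'(\theta)\simeq\Psh(\mathbb G)/T$. Taking the limit of
these equivalences over the globes of $\theta$ gives also
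$\Cov'(\Sp\theta)\simeq\Psh(\mathbb G)/T$. So $\Cov'$ inverts spine inclusions.

In particular, an object of $\Cov'(\Sigma^k[j])$ consists of a presheaf $G$ on
the proper faces of $D^k$ and a string of $j$ spans of spaces over $\lim G$.
Pullback from $\Cov'(D^k)$ is full and faithful, and its image consists of the
strings in which all legs are invertible. It follows that $\Cov'(J^k)$ is the
full subcategory of $\Cov'(\Sigma^k[3])$ on the strings $U_1,U_2,U_3$ for which
the composites $U_1U_2$ and $U_2U_3$ have invertible legs. By the
two-out-of-six property of isomorphisms, all three spans are then invertible,
and by Lemma \ref{lem:span} all their legs are invertible. So
$\Cov'(D^k)\simeq\Cov'(J^k)$.

Thus $\Cov'$ factors through $L_\omega$, and takes colimits in $\K$ to limits.
For $U\to\theta$ in $W_\omega$, the equivalence $\Cov'(\theta)\simeq\Cov'(U)$
preserves spaces of sections. So every object of $\Cov'(X)$ is right orthogonal
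to $W_\omega$. When $X\in\K$ its domain therefore lies in $\K$, and
$\Cov'(X)=\Cov(X)$ by Lemma \ref{lem:active}. The description of $\Cov(D^m)$
was obtained above, and that of $\Cov(\partial D^m)$ follows since
$\partial D^m$ is the colimit of its globes.
\end{proof}

Let $Q=D^l\otimes D^m$. Its basis is the poset $P=P_l\times P_m$. Each
down-closed subset $U\subseteq P$ spans a subcomplex $Q_U$. For $c\in P$, let
$Q_c$ and $\partial Q_c$ be spanned by the elements $\leq c$ and $<c$
respectively. Thus $Q_c$ is the tensor product of two faces.

\begin{prop}\label{prop:globes}
For each down-closed $U$, the functor $N_U\colon\Cov(Q_U)\to\Psh(U)$ given by
$(N_UE)(c)=E(Q_c)$ is an equivalence.
\end{prop}
\begin{proof}
First, $Q_U=\colim_{c\in U}Q_c$. This is clear if $U$ is empty or has a
greatest element. Otherwise $U$ is the union of two smaller down-closed sets,
and it follows by induction from Lemma \ref{lem:pushout}.

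We prove the Proposition by induction on the size of $U$, the empty case being
trivial. Choose a maximal $c\in U$, of degree $r$, and put
$U'=U\setminus\{c\}$. Then $Q_U=Q_{U'}\sqcup_{\partial D^r}D^r$. By Proposition
\ref{prop:descent}, $\Cov(Q_U)$ is the comma category of pairs
$$E'\in\Cov(Q_{U'}),\qquad S\to E'(\partial D^r),$$
where $S$ is an arbitrary space. For the corresponding covering $E$ we have
$S=E(D^r)$. Likewise $\Psh(U)$ is the comma category of pairs
$$G'\in\Psh(U'),\qquad S\to\lim_{b<c}G'(b).$$
By the first paragraph, $N_UE$ is the pair consisting of $N_{U'}E'$ and the
left vertical of the natural square
$$\xymatrix{E(Q_c)\ar[r]\ar[d]&E(D^r)\ar[d]\\
E'(\partial Q_c)\ar[r]&E'(\partial D^r).}$$
This square is a pullback, by Theorem \ref{thm:input}(ii). Its top arrow is
invertible, by Corollary \ref{cor:top}. Its bottom arrow depends only on $E'$,
and on choosing $S=E'(\partial D^r)$ we see that it too is invertible. Since
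$N_{U'}$ is an equivalence, $N_U$ is an equivalence of the two comma
categories.
\end{proof}

\begin{proof}[of Theorem \ref{thm:kunneth}]
By Theorem \ref{thm:tensor} the functor $(p,p')\mapsto p\otimes p'$ takes
values in $\Cov(B\otimes B')$. A colimit of coverings is formed by taking the
colimit in the slice category and factorising. So by Theorem \ref{thm:left} the
functor preserves colimits in each variable, and $\mu$ is defined.

The full subcategory of coverings in the arrow category of $\K$ is a
cocartesian fibration over $\K$, with transition functors $f_!$. Its
cocartesian morphisms are the squares whose map of domains is in $\LL$. By
Theorem \ref{thm:left} the tensor product preserves these. Hence $\mu$ is
natural in $B$ and $B'$ with respect to the functors $f_!$.

A colimit of presentable categories along left adjoints is the limit along
their right adjoints, \cite[5.5.3.4, 5.5.3.18]{HTT}. So by Proposition
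\ref{prop:descent} the source and target of $\mu$ preserve colimits in each of
$B,B'$. We may therefore take $B=D^l$ and $B'=D^m$. The source is then
$\Psh(P_l)\boxtimes\Psh(P_m)\simeq\Psh(P)$, and $\mu$ takes the presheaf
represented by $c$ to $Q_c\to Q$. Its right adjoint is thus $N_P$, which is an
equivalence by Proposition \ref{prop:globes}.
\end{proof}

The first paragraph of this proof defines $\mu$ in every $\K_n$, strict or
weak. We finish by showing that the hypotheses of the Theorem are needed.

\begin{rem}
The Theorem fails in $\K_n$ for $1\leq n<\omega$. Take $B=D^n$ and $B'=I$. The
top atom becomes an identity in $L_n(D^n\otimes I)$, so it lifts to a covering
whenever its source does. By Corollary \ref{cor:top}, the presheaf on
$P_n\times P_1$ which is empty at the top element and a point elsewhere is
therefore not in the image of the right adjoint of $\mu$.\hfill$\Box$
\end{rem}

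\begin{example}\label{ex:strict}
The Theorem fails for strict $\omega$-categories. Let $B=B'$ be freely
generated by an object $o$, an arrow $f\colon o\to o$, and $2$-cells
$\eta\colon1_o\Rightarrow f$ and $\varepsilon\colon f\Rightarrow1_o$. Counting
generators shows that a composite of $2$-cells of $B$ is an identity only if
each factor is.

The category $\Cov(B)$ consists of the presheaves on $\Theta/B$ which invert
active morphisms and satisfy the spine conditions. So $\Cov(B)\boxtimes\Cov(B)$
consists of such presheaves with values in $\Cov(B)$. Explicitly, an object is
a family of coverings $F_y\to B$ indexed by the cells $y$ of $B$, with
$F_{1_y}=F_y$, together with boundary maps $F_y\to F_{d_k^\pm y}$ and
composition isomorphisms
$$F_y\times_{F_{d_k^+y}}F_{y'}\cong F_{y*_ky'},$$
subject to the laws of an $\omega$-category. By Theorem \ref{thm:left}, the
right adjoint of $\mu$ takes $E$ to the family with $F_y(x)=E(x\otimes y)$.

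Define a family as follows. Let $F_o=B$. For $b\geq1$ let $F_{f^b}$ be the free
monoid on the set $\{0,1\}^b$, with every generator lying over $f$. For a
nonidentity $2$-cell $y$ let $F_y=D^0$. These are coverings of $B$, each with
one object, and there is only one choice for the boundary maps. The composition
$F_{f^b}\times_BF_{f^{b'}}\cong F_{f^{b+b'}}$ is induced by
$\{0,1\}^b\times\{0,1\}^{b'}=\{0,1\}^{b+b'}$. Every other composition is a unit
isomorphism or has $D^0$ on both sides. The laws hold, because concatenation is
associative and each $F_y$ receives just one map from $D^0$.

Suppose that this family comes from a covering $E$ of $B\otimes B$. Then $E$
has one object, every cell $x\otimes o$ or $o\otimes y$ has one lift, and the
$2$-cell $f\otimes f$ has two lifts. By \eqref{eq:fibres} the $2$-cell
$$z=\big((o\otimes\eta)*_0(\eta\otimes o)\big)*_1(f\otimes f)*_1
\big((\varepsilon\otimes o)*_0(o\otimes\varepsilon)\big)$$
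has two distinct lifts $z_0,z_1$. Both are endomorphisms of the identity arrow
of the object of $E$. The Eckmann--Hilton argument gives $z_0*_1z_1=z_1*_1z_0$.
This cell therefore has two factorisations over $z*_1z$, which is impossible
for a covering. So $\mu$ is not an equivalence.\hfill$\Box$
\end{example}

\end{document}
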